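\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Dhol}{\Delta_{\mathrm{hol}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dets}{\operatorname{det}^{*}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Eigenvalue interlacing, Bergman kernel and determinants of flat conical Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short variational proof of the Hillairet--Kokotov formulas for the determinant of the holomorphic extension of the Laplacian on a flat surface with conical angles $4\pi$. One argument covers every genus $g\geq2$ and both trivial and non-trivial holonomy. It also gives the values of the universal constants.

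\section{Introduction}

Let $P_1,\dots,P_n$, $n=2g-2$, be distinct points of a compact Riemann surface $X$ of genus $g\geq 2$, and put $D=P_1+\dots+P_n$. By \cite{Tr}, $X$ carries a flat conformal metric ${\bf m}$ with a cone of angle $4\pi$ at each $P_k$, determined up to a constant factor. Its holonomy is trivial when the differential of a flat coordinate continues to a global holomorphic one-form $\omega$, so that ${\bf m}=|\omega|^2$. By the uniqueness of ${\bf m}$, this happens exactly when $D$ is canonical.

We consider two self-adjoint extensions of the Laplacian of ${\bf m}$: the Friedrichs extension $\Delta_F$, and Hillairet's holomorphic extension $\Dhol$ \cite{H}, which admits simple poles at the conical points. Hillairet and Kokotov \cite{HK2} compared their $\zeta$-regularized determinants $\dets$, taken over the non-zero spectrum. In genus two their result is the following, except that they leave the universal constant $\pi^2$ unevaluated.

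\begin{theorem}\label{main}
Let $g=2$. If $P_1+P_2$ is not canonical (non-trivial holonomy), then
\begin{equation}\label{nontriv}
\dets\Dhol=\pi^2
\begin{vmatrix}B(P_1,P_1)&B(P_1,P_2)\\ B(P_2,P_1)&B(P_2,P_2)\end{vmatrix}
\dets\Delta_F\,,
\end{equation}
where $B$ is the Bergman kernel of $X$ in the distinguished local parameters. If $P_1+P_2$ is canonical (trivial holonomy), then
\begin{equation}\label{triv}
\dets\Dhol=\dets\Delta_F\,.
\end{equation}
\end{theorem}

The proof of \eqref{nontriv} in \cite{HK2} rests on the theory developed in \cite{HK1}. There Krein's formula relates the trace of a difference of resolvents to an $S$-matrix. The asymptotics of this matrix and of its derivative are found from a heat kernel parametrix and Bessel functions, and a contour integration leads to the determinants. In \cite{HK2} the matrix $S(0)$ is then computed from Abelian integrals of the second kind, and $\ker\Dhol$ from Prym differentials. Formula \eqref{triv} has a separate proof, by the isospectrality found in \cite{H}. The later comparison formulas of \cite{KL,K2,KK,L} also go through Krein's formula.

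The proof below uses none of these tools. Both operators come from the quadratic form $\int|\bar\partial u|^2$, on two domains which differ by $n$ dimensions. Let $E(t)$ be the $n\times n$ matrix of the least energy, with mass term $t$, of a function with prescribed residues. Then:
\begin{itemize}
\item averaging over circles gives $\tanh(\eps\sqrt t)\leq E(t)/\sqrt t\leq\coth(\eps\sqrt t)$;
\item Stokes' formula gives $E(0)=\pi[B(P_j,P_k)]$;
\item a Schur complement in a finite matrix and Cauchy interlacing express $\det E(t)$ through the two spectra.
\end{itemize}
A Mellin transform turns these three facts into one closed formula, valid in every genus and for either holonomy (Theorem \ref{general}). Both cases of Theorem \ref{main} are read off from it. Section \ref{sec:S}, which is not needed for Theorem \ref{main}, recovers the higher genus theorem of \cite{HK2}. It also gives a direct proof of an identity for the $S$-matrix, which \cite{HK2} obtains only through spectral determinants.

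Several ideas are taken from earlier work. The expression of $\langle\Dhol u,u\rangle$ through $\bar\partial u$ is used in \cite{HK2} to find the kernel. Up to signs, $E$ is a block of the $S$-matrix, so its value at $0$ and its asymptotics are known from \cite{HK2,HK1}; only the proofs differ. The principle of normalizing a boundary determinant by its behaviour at infinity is that of \cite{BFK,HK1}. Proposition \ref{product} is a version of the Weinstein--Aronszajn formula \cite[IV.6]{Kato} and of Krein's spectral shift representation, and approaching the latter by finite-dimensional approximation is an old idea (see \cite{PSZ}). That constants such as the one in \eqref{nontriv} can be computed is noted in \cite{K2}, with reference to \cite{KL}.

Apart from textbook facts, we quote only what is needed to define the two operators and $\dets\Delta_F$. This is stated in Section \ref{sec:def}.

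\section{Energy matrix of a flat conical surface}

\subsection{The two extensions}\label{sec:def}

A distinguished local parameter at $P_k$ is a holomorphic coordinate $\xi=\xi_k$ in which ${\bf m}=4|\xi|^2|d\xi|^2$. It is unique up to rotation. We normalize the scalar product of $L^2=L^2(X,{\bf m})$ by
\[
\langle u,v\rangle=\frac1{4\pi}\int_Xu\bar v\,dS,
\]
where $dS$ is the area element. Let $\Delta\geq0$ be the Laplacian on $C_0^\infty(X\setminus D)$. Near $P_k$, every $u\in\dom\Delta^*$ has an expansion
\begin{equation}\label{exp}
u=a_k\log|\xi|+\frac{b_k}{\xi}+\frac{c_k}{\bar\xi}+d_k+e_k\xi+f_k\bar\xi+o(|\xi|).
\end{equation}
The Friedrichs extension $\Delta_F$ is given by the conditions $a_k=b_k=c_k=0$ for all $k$. The conditions $a_k=c_k=f_k=0$ define the self-adjoint extension $\Dhol$ (see \cite[\S2.1]{HK2} and \cite{KL}).

For either operator, $\zeta(s)$ is the sum of $\lambda^{-s}$ over the positive eigenvalues, and $\dets=e^{-\zeta'(0)}$. The series $\zeta_F(s)$ converges for $\Re s>1$ and has a meromorphic continuation which is regular at $0$ \cite[\S4]{K1}. For $\zeta_{\rm hol}$ these properties will come out of the proof. For a matrix, $\dets$ denotes the product of the non-zero eigenvalues, so that $\dets0=1$.

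\subsection{Quadratic forms}

Near $P_k$ write $\xi_k=\sqrt r\,e^{i\theta}$, and fix $\eps>0$ such that the coordinate discs $U_k=\{r\leq\eps\}$ are disjoint. For $\psi\in C^\infty[0,\eps]$ with $\psi(\eps)=0$, let $\psi^{(k)}\in L^2$ be equal to $\psi(r)/\xi_k$ on $U_k$ and to zero elsewhere. Fix a cutoff $\chi$ equal to $1$ near $0$ and to $0$ near $\eps$, and put
\[
V=H^1(X)\oplus\Span\{\chi^{(1)},\dots,\chi^{(n)}\},\qquad
q(u,v)=\frac1\pi\int_{X\setminus D}u_{\bar z}\,\overline{v_{\bar z}}\;d^2z .
\]
Here $H^1(X)$ is the Sobolev space of the smooth surface $X$, and $d^2z$ is Lebesgue measure in any holomorphic coordinate $z$. We write $q_t=q+t\langle\cdot,\cdot\rangle$ and $q[u]=q(u,u)$.

The coefficient $b_k(u)$ of $\chi^{(k)}$ in $u\in V$ is called the residue of $u$ at $P_k$, and $b(u)\in\C^n$ is the row of residues. Each $\psi^{(k)}$ belongs to $V$ and has residue $\psi(0)$ at $P_k$, because $\psi^{(k)}-\psi(0)\chi^{(k)}$ is Lipschitz.

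All the local analysis is done with the circular means
\[
M_ku(r)=\frac1{2\pi}\int_0^{2\pi}\xi_ku\,d\theta .
\]

\begin{lemma}\label{means}
Let $u\in V$ and $y_k=M_ku$. Then $y_k\in H^1(0,\eps)$, $y_k(0)=b_k(u)$, and
\begin{gather}
q_t[u]\geq\sum_k\int_0^\eps\big(|y_k'|^2+t|y_k|^2\big)\,dr\qquad(t\geq0),\label{lower}\\
q(u,\psi^{(k)})=\int_0^\eps y_k'\bar\psi'\,dr,\qquad
\langle u,\psi^{(k)}\rangle=\int_0^\eps y_k\bar\psi\,dr.\label{pair}
\end{gather}
The last identity holds for all $u\in L^2$, with $y_k\in L^2(0,\eps)$.
\end{lemma}

\begin{proof}
Since $d^2\xi=\frac12dr\,d\theta$, the disc $U_k$ contributes
\[
\frac1{2\pi}\iint|u_{\bar\xi}|^2\,d\theta\,dr\qquad\text{and}\qquad\frac1{2\pi}\iint|\xi u|^2\,d\theta\,dr
\]
to $q[u]$ and $\|u\|^2$. Moreover $u_{\bar\xi}=(\partial_r+\frac i{2r}\partial_\theta)(\xi u)$. Hence the mean of $u_{\bar\xi}$ over a circle is $y_k'$, and $\partial_{\bar\xi}\psi^{(k)}=\psi'(r)$. This gives \eqref{pair}. By the Cauchy--Schwarz inequality it also gives \eqref{lower} and $y_k\in H^1(0,\eps)$. Finally, $u-b_k(u)/\xi$ is square integrable for $d^2\xi$, so $\int_0^\eps|y_k-b_k(u)|^2\,dr/r<\infty$. As $y_k$ is continuous, $y_k(0)=b_k(u)$.
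\end{proof}

Let $L(D)\subset V$ be the space of meromorphic functions with at most simple poles at the $P_k$ and no other poles.

\begin{prop}\label{forms}
The form $q$ is closed on $H^1(X)$ and on $V$, and the associated operators are $\Delta_F$ and $\Dhol$. Both have discrete spectrum, and $\ker\Dhol=L(D)$.
\end{prop}

\begin{proof}
On $H^1(X)$, Stokes' formula gives $q[u]=\frac1{4\pi}\int|\nabla u|^2dS$. By the Poincar\'e inequality, $q_1$ defines the usual topology of $H^1(X)$. In this topology $C_0^\infty(X\setminus D)$ is dense, since points have zero capacity. So $(q,H^1(X))$ is the form of $\Delta_F$, and $\dom\Delta_F=H^1(X)\cap\dom\Delta^*$. The space $H^1(X)$ is complete and, by Rellich's theorem, compactly embedded in $L^2$. Both properties pass to its finite-dimensional extension $V$.

Let $u\in V\cap\dom\Delta^*$. Then $u-\sum b_k(u)\chi^{(k)}\in\dom\Delta_F$, so in \eqref{exp} we have $a_k=c_k=0$ and $b_k=b_k(u)$. We claim that
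\begin{equation}\label{green}
q(u,v)=\langle\Delta^*u,v\rangle-\sum_kf_k(u)\overline{b_k(v)},\qquad v\in V.
\end{equation}
For $v\in C_0^\infty(X\setminus D)$ this is the definition of $\Delta^*$, and it extends to $v\in H^1(X)$ by density. In particular \eqref{pair} gives $-y_k''=M_k\Delta^*u\in L^2(0,\eps)$. By \eqref{exp}, $y_k=b_k+f_kr+o(r)$, so $y_k'(0)=f_k$. One integration by parts in \eqref{pair} now gives \eqref{green} for $v=\chi^{(k)}$, which proves the claim.

The operator associated with $(q,V)$ is a restriction of $\Delta^*$, and by \eqref{green} all $f_k$ vanish on its domain. It is therefore contained in $\Dhol$. Both operators are self-adjoint, so they are equal. Lastly, $q[u]=0$ means that $u\in V$ is holomorphic off $D$, that is, $u\in L(D)$.
\end{proof}

\subsection{Least energy with prescribed residues}

The constants lie in both kernels, and we split them off. Let $V'=\{u\in V:u\perp1\}$. Let $0<\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $\Delta_F$ on $1^\perp$, with orthonormal eigenfunctions $\phi_\ell$. The space $V'\cap H^1(X)$ is a Hilbert space for $q$, with orthogonal basis $(\phi_\ell)$. By the Riesz theorem, for each $b\in\C^n$ there is a unique $h_b\in V'$ with residues $b$ such that
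\begin{equation}\label{harm}
q(h_b,v)=0\qquad\text{for all }v\in H^1(X).
\end{equation}
Write $h_b=\sum b_kh_k$ and $\G=[\langle h_j,h_k\rangle]$.

For $t>0$ define the Hermitian \emph{energy matrix} $E(t)$ by
\begin{equation}\label{Edef}
b\,E(t)\,b^*=\min\{q_t[u]:u\in V,\ b(u)=b\}.
\end{equation}
Subtracting from $u$ its mean value does not increase $q_t[u]$, so we may take $u=h_b+\sum x_\ell\phi_\ell$. Minimizing in each $x_\ell$ separately, we get
\begin{equation}\label{Eseries}
E(t)_{jk}=q(h_j,h_k)+t\,\G_{jk}-t^2\sum_{\ell\geq1}\frac{\langle h_j,\phi_\ell\rangle\langle\phi_\ell,h_k\rangle}{\lambda_\ell+t}\,.
\end{equation}

\begin{prop}\label{infty}
Let $\tau=\sqrt t$. All eigenvalues of $E(t)$ lie between $\tau\tanh\eps\tau$ and $\tau\coth\eps\tau$. In particular,
\[
\log\det E(t)=\tfrac n2\log t+O(e^{-2\eps\sqrt t}),\qquad t\to+\infty .
\]
\end{prop}

\begin{proof}
The minimum of $\int_0^\eps(|y'|^2+\tau^2|y|^2)\,dr$ under the condition $y(0)=1$ is $\tau\tanh\eps\tau$, attained at $y=\cosh\tau(\eps-r)/\cosh\eps\tau$. With \eqref{lower} this gives the lower bound. For the upper bound take $u=\sum b_k\psi^{(k)}$, where $\psi=\sinh\tau(\eps-r)/\sinh\eps\tau$. By \eqref{pair}, $q_t[u]=|b|^2\tau\coth\eps\tau$.
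\end{proof}

\section{Bergman kernel and meromorphic functions}

Let $w_1,\dots,w_g$ be holomorphic one-forms with $\frac i2\int_Xw_\alpha\wedge\bar w_\beta=\delta_{\alpha\beta}$. The Bergman kernel is
\[
B(P,Q)=\sum_\alpha w_\alpha(P)\overline{w_\alpha(Q)}.
\]
This agrees with the definition in \cite{HK2}, because the Gram matrix of the $a$-normalized differentials is the imaginary part of the period matrix. Values at $P_k$ are taken in the parameter $\xi_k$.

Let $u_1,\dots,u_m$ be an orthonormal basis of $L(D)\cap V'$, so that $m=\dim L(D)-1$. Introduce the $n\times n$ matrices
\[
\B=\big[B(P_j,P_k)\big],\qquad
\Rc=\Big[\sum_\alpha b_j(u_\alpha)\overline{b_k(u_\alpha)}\Big],
\]
and the number
\[
\kappa=\frac{\dets(\pi\B)}{\dets\Rc}\,.
\]
Since constants have no residues, any orthonormal basis of $L(D)$ gives the same $\Rc$. Rotating the $\xi_k$ conjugates $\B$ and $\Rc$ by unitary matrices and does not change $\kappa$.

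\begin{prop}\label{zero}
We have $[q(h_j,h_k)]=\pi\B$ and $\operatorname{rank}\B=n-m$. Moreover, as $t\to0$,
\begin{equation}\label{leading}
\det\big(\pi\B+t\,\G+O(t^2)\big)=\kappa\,t^m+O(t^{m+1}).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{harm} and Weyl's lemma, the square integrable form $\bar\partial h_b$ is antiholomorphic on the whole of $X$, say $\bar\partial h_b=\sum\gamma_\alpha\bar w_\alpha$. In particular $h_b-b_k/\xi_k$ is smooth near $P_k$. Stokes' formula gives
\[
\gamma_\alpha=\frac i2\int_Xw_\alpha\wedge\bar\partial h_b
=-\frac i2\int_{X\setminus D}d(h_bw_\alpha)=-\pi\sum_kb_kw_\alpha(P_k).
\]
Hence $q[h_b]=\frac1\pi\sum|\gamma_\alpha|^2=\pi\,b\B b^*$, which is the first statement.

Every $u\in L(D)\cap V'$ satisfies \eqref{harm}. So $b\mapsto h_b$ maps the null space $K=\{b:b\B=0\}$ bijectively onto $L(D)\cap V'$, and $\dim K=m$.

Write the matrix in \eqref{leading} in an orthonormal basis of $\C^n$ which diagonalizes $\B$, and divide by $t$ the $m$ rows corresponding to $K$. The limit as $t\to0$ is block triangular, with determinant $\dets(\pi\B)\det(\G|_K)$. The rows of the matrix $R=[b_k(u_\alpha)]_{\alpha,k}$ form a basis of $K$ which is orthonormal for the form $\G$. Therefore $\det(\G|_K)=1/\det(RR^*)$. Finally $\det(RR^*)=\dets\Rc$, because $\Rc$ is the transpose of $R^*R$.
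\end{proof}

\section{Interlacing and comparison of determinants}

\subsection{The energy matrix through the two spectra}

For $x>0$ let $\nu(x)$ be the number of eigenvalues of $\Dhol$ in $(0,x]$ minus the number of eigenvalues of $\Delta_F$ in $(0,x]$.

\begin{prop}\label{product}
We have $|\nu|\leq n$, and for $t>0$
\begin{equation}\label{Phi}
\Phi(t):=\log\frac{\det E(t)}{\kappa\,t^m}=\int_0^\infty\frac{t\,\nu(x)}{x(x+t)}\,dx .
\end{equation}
\end{prop}

\begin{proof}
Let $\mu_1\leq\mu_2\leq\dots$ be the eigenvalues of $\Dhol$ on $1^\perp$. Let $\mu_1^N\leq\dots\leq\mu^N_{n+N}$ be the eigenvalues of $q$, relative to $\langle\cdot,\cdot\rangle$, on
\[
W_N=\Span\{h_1,\dots,h_n,\phi_1,\dots,\phi_N\}.
\]
The spaces $W_N$ increase and their union is dense in $(V',q_1)$. By the min-max principle, $\mu^N_\ell$ decreases to $\mu_\ell$ as $N\to\infty$. Each $W_N$ contains $L(D)\cap V'$, so exactly $m$ of the $\mu_\ell^N$ vanish.

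Consider the matrix of $q_t$ in the displayed basis of $W_N$. Its determinant is a constant multiple of $\prod_\ell(\mu^N_\ell+t)$. Its lower $N\times N$ block is diagonal, with entries $\lambda_\ell+t$. The Schur complement of this block is the matrix $E_N(t)$ obtained by keeping only the terms $\ell\leq N$ in \eqref{Eseries}. Hence
\[
\det E_N(t)=C_N\,t^m\prod_{\ell=m+1}^{n+N}\Big(1+\frac t{\mu^N_\ell}\Big)\prod_{\ell=1}^N\Big(1+\frac t{\lambda_\ell}\Big)^{-1}
\]
for some constant $C_N$, and \eqref{leading} shows that $C_N=\kappa$. Since $\log(1+t/\mu)=\int_\mu^\infty\frac{t\,dx}{x(x+t)}$, this is \eqref{Phi} with $E$ replaced by $E_N$ and $\nu$ replaced by
\[
\nu_N(x)=\#\{\ell:0<\mu_\ell^N\leq x\}-\#\{\ell\leq N:\lambda_\ell\leq x\}.
\]

Cauchy's interlacing inequalities $\mu^N_\ell\leq\lambda_\ell\leq\mu^N_{\ell+n}$, $\ell\leq N$, give $0\leq\nu_N+m\leq n$, so $|\nu_N|\leq n$. All the $\nu_N$ vanish for $x<\min(\lambda_1,\mu_{m+1})$, and $\nu_N(x)\to\nu(x)$ when $x$ is not an eigenvalue. As $E_N(t)\to E(t)$, dominated convergence finishes the proof.
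\end{proof}

\subsection{The ratio of determinants}

\begin{theorem}\label{general}
For every $g\geq2$, whether or not $D$ is canonical, $\zeta_{\rm hol}$ has a meromorphic continuation which is regular at $0$, and
\begin{equation}\label{closed}
\dets\Dhol=\frac{\dets(\pi\B)}{\dets\Rc}\;\dets\Delta_F\,.
\end{equation}
\end{theorem}

\begin{proof}
The function $\nu$ is bounded and vanishes near $0$. So $\zeta_{\rm hol}(s)$ converges for $\Re s>1$, and
\[
Z(s):=\zeta_{\rm hol}(s)-\zeta_F(s)=s\int_0^\infty\nu(x)\,x^{-s-1}\,dx
\]
extends holomorphically to $\Re s>0$. For $0<\Re s<1$ we have $\int_0^\infty\frac{t^{-s}\,dt}{x+t}=\frac{\pi x^{-s}}{\sin\pi s}$. Hence, by \eqref{Phi} and Fubini's theorem,
\[
Z(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty\Phi(t)\,t^{-s-1}\,dt .
\]
By \eqref{Phi}, $\Phi(t)=O(t)$ as $t\to0$. By Proposition \ref{infty},
\[
\Phi(t)=\big(\tfrac n2-m\big)\log t-\log\kappa+O(e^{-2\eps\sqrt t}),\qquad t\to+\infty .
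\]
Integrating the two leading terms over $[1,\infty)$, we get
\[
Z(s)=\frac{s\sin\pi s}{\pi}\left(\frac{n/2-m}{s^2}-\frac{\log\kappa}{s}+F(s)\right),
\]
with $F$ holomorphic for $\Re s<1$. Thus $Z$ is entire and $Z'(0)=-\log\kappa$.
\end{proof}

\section{Metrics with trivial and non-trivial holonomy}

\subsection{Proof of Theorem \ref{main}}\label{sec:cases}

Suppose that $D$ is not canonical. Since $\deg D=2g-2$, no non-zero holomorphic one-form vanishes at all the $P_k$. So the matrix $[w_\alpha(P_k)]$ has rank $g$, and so does $\B$. By Proposition \ref{zero}, $m=g-2$. For $g=2$ this means that $\B$ is invertible and $\Rc=0$, and \eqref{closed} becomes \eqref{nontriv}.

Suppose that $D$ is canonical, so that ${\bf m}=|\omega|^2$. After rotating $\xi_k$ we have $\omega=2\xi_k\,d\xi_k$ near $P_k$. The $g$ functions $2\sqrt\pi\,w_\alpha/\omega$ form an orthonormal basis of $L(D)$, and their residues are $\sqrt\pi\,w_\alpha(P_k)$. Hence $m=g-1$, $\Rc=\pi\B$ and $\kappa=1$. So \eqref{closed} becomes \eqref{triv}, in every genus. \qed

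\subsection{Higher genus and the $S$-matrix}\label{sec:S}

For arbitrary $g$, the results of \cite{HK2} are stated in terms of the block $T_{jk}(\lambda)=S^{\xi_j\bar\xi_k}(\lambda)$ of the $S$-matrix. By definition $T_{jk}(\lambda)=f_k(G_j)$, where $(\Delta^*-\lambda)G_j=0$ and $G_j-\chi^{(j)}\in\dom\Delta_F$.

For $\lambda=-t<0$, formula \eqref{green} reads $q_t(G_j,v)=-\sum_kT_{jk}(-t)\overline{b_k(v)}$. Thus $\sum b_jG_j$ is $q_t$-orthogonal to $H^1(X)$, so it is the minimizer in \eqref{Edef}. Taking $v=G_k$ we find $T(\lambda)=-E(-\lambda)$. By \eqref{Eseries}, $T$ continues analytically to $|\lambda|<\lambda_1$, and
\[
T(0)=-\pi\B,\qquad
T^{(p)}_{jk}(0)=p!\,\big\langle(\Delta_F|_{1^\perp})^{1-p}h_j,h_k\big\rangle\quad(p\geq1).
\]
These are the expressions for the derivatives found in \cite[\S4.2]{HK2}, where the harmonic function $h_k/(2\sqrt\pi)$ is denoted by $\mathcal H_k$. (In the arXiv text the factor $p!$ appears for general $\lambda$ but is omitted at $\lambda=0$.) Put
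\[
\Sigma_M=\sum_{\substack{p_1,\dots,p_n\geq0\\ p_1+\dots+p_n=M}}\frac1{p_1!\cdots p_n!}\det\big[T_{jk}^{(p_k)}(0)\big]_{j,k=1}^n .
\]

\begin{theorem}\label{higher}
If $D$ is not canonical, then $\dets\Dhol=(-1)^g\,\Sigma_{g-2}\,\dets\Delta_F$. If $D$ is canonical, then $\Sigma_{g-1}=(-1)^{g-1}$.
\end{theorem}

\begin{proof}
The determinant is linear in each column, so $\Sigma_M$ is the coefficient of $\lambda^M$ in $\det T(\lambda)$. Since $n$ is even, $\det T(\lambda)=\det E(-\lambda)$, and \eqref{leading} gives $\Sigma_m=(-1)^m\kappa$. If $D$ is not canonical, then $m=g-2$ and Theorem \ref{general} applies. If $D$ is canonical, then $m=g-1$ and $\kappa=1$ by Section \ref{sec:cases}.
\end{proof}

The first statement is Theorem 2 of \cite{HK2}, with the constant $c_g=(-1)^g$. The second is the identity of \cite[\S4.2]{HK2} mentioned in the introduction. Its proof here uses neither isospectrality nor $\zeta$-functions.

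\end{document}
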